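\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Df}{\mathsf{D}^{\mathsf{f}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\Uev}{U_{\mathrm{ev}}}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Kos}{Kos}

\newtheorem{introthm}{Theorem}
\newtheorem*{introquest}{Question}
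\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strong generation in singularity categories]{Strong generation in singularity categories and the Ext algebra of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a commutative noetherian local ring. We prove that if an object $G$ builds a nonzero thick subcategory of the singularity category of $R$ in $n$ steps, then the elements of $\Ext_R^*(k,k)$ that annihilate $\Ext_R^{\gg0}(G,k)$ form an ideal whose $n$th power is zero. Mifune asked whether a nonzero proper thick subcategory of the singularity category can be strongly generated. We show that it cannot over any complete intersection, henselian or not. Over an arbitrary local ring we show that it cannot if it is built from modules of finite complete intersection dimension and periodic objects. The same conclusions hold for resolving subcategories of finite dimension.
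\end{abstract}

\maketitle

\section*{Introduction}

A thick subcategory $\T$ of a triangulated category is \emph{strongly generated} if some object of $\T$ builds all of $\T$ using a bounded number of cones. Proper subcategories of categories that come from commutative algebra seldom have this property. Elagin and Lunts \cite{EL} ruled them out in the bounded derived category of a connected affine scheme. Steen and Stevenson \cite{SS} did the same for tensor ideals in rigid tensor triangulated categories with connected spectrum.

In this article we consider the singularity category $\Dsg(R)$ of a commutative noetherian local ring $(R,\m,k)$. The following is studied by Mifune in \cite{Mif}.

\begin{introquest}
Can a nonzero proper thick subcategory of $\Dsg(R)$ be strongly generated? When $R$ is Cohen--Macaulay, can a resolving subcategory $\X$ with $\add R\subsetneq\X\subsetneq\CM(R)$ have finite dimension in the sense of Dao and Takahashi \cite{DTdim}?
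\end{introquest}

Using approximation theory and the annihilation of Koszul objects, Mifune shows that no such subcategories exist over a henselian complete intersection, or over a ring that is locally dominant in the sense of \cite{Tak}. Our first result settles the question for all complete intersections.

\begin{introthm}\label{thmA}
If $R$ is a local complete intersection, then every strongly generated thick subcategory of $\Dsg(R)$ is equal to $0$ or to $\Dsg(R)$.
\end{introthm}

This is a special case of Theorem \ref{global}, which concerns rings that are locally complete intersections.

The second result imposes no condition on the ring. An object $X$ of $\Dsg(R)$ is \emph{periodic} if $X\cong\shift^pX$ for some $p\geq1$. Every module with an eventually periodic minimal resolution is of this kind, whether or not it has finite Gorenstein dimension.

\begin{introthm}\label{thmB}
Let $R$ be a local ring, and let $\T$ be a nonzero strongly generated thick subcategory of $\Dsg(R)$. Suppose $\T$ is contained in the thick subcategory generated by the modules of finite complete intersection dimension and the periodic objects. Then $R$ is a complete intersection and $\T=\Dsg(R)$.
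\end{introthm}

Theorem \ref{thmB} has content over rings that are neither complete intersections nor dominant; see Example \ref{newrings}. The versions of both theorems for resolving subcategories are in Corollary \ref{resolving}.

Both theorems come from one obstruction. Set $U=\Ext_R^*(k,k)$. For a complex $G$, let $\ea(G)$ be the ideal of $U$ spanned by the homogeneous elements that annihilate $\Ext^i_R(G,k)$ for all $i\gg0$.

\begin{introthm}\label{thmC}
Let $R$ be a local ring. If a nonzero thick subcategory of $\Dsg(R)$ is equal to $\langle G\rangle_n$, then $\ea(G)^n=0$.
\end{introthm}

To prove this we test strong generation on the complexes $G\otimes_RF_{\leq m}$, where $F$ is the minimal resolution of $k$. A computation at the chain level shows that no nonzero element of $U$ of degree at most $m$ eventually annihilates their cohomology. On the other hand, the ghost lemma shows that $\ea(G)^n$ does. No approximations are needed, and this is why hypotheses such as henselian or Gorenstein do not appear.

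We do not answer the Question in full. What remains is the case where the generator acts almost faithfully in the sense of Theorem \ref{thmC} and $R$ is not a complete intersection; see Question \ref{remaining}.

\section{Preliminaries}

All rings are commutative and noetherian, and modules are finitely generated. We write $\Db(R)$ for the bounded derived category of $R$, and $\Dsg(R)$ for its Verdier quotient by the perfect complexes.

\begin{chunk}\label{levels}
Let $G$ be an object of a triangulated category. Following \cite{Rou}, $\langle G\rangle_1$ consists of the direct summands of finite direct sums of shifts of $G$. For $n\geq2$, the subcategory $\langle G\rangle_n$ consists of the direct summands of objects $X$ that fit in an exact triangle
\[
X'\to X\to X''\to\qquad\text{with } X'\in\langle G\rangle_{n-1}\text{ and }X''\in\langle G\rangle_1.
\]
The union of the $\langle G\rangle_n$ is the thick closure $\thick(G)$. A thick subcategory is \emph{strongly generated} if it equals $\langle G\rangle_n$ for some $G$ and $n$.

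If $G$ is in $\Db(R)$ and $P$ is a bounded complex of finite free modules, then $G\otimes_RP$ is in $\thick(G)$.
\end{chunk}

\begin{chunk}\label{summands}
The direct summands of the objects of a triangulated subcategory form a thick subcategory. Indeed, given $f\colon X\to Y$, the cone of $f\oplus0\colon X\oplus X'\to Y\oplus Y'$ has the cone of $f$ as a summand.
\end{chunk}

\begin{chunk}\label{minimal}
Let $(R,\m,k)$ be local. Each $X$ in $\Db(R)$ has a minimal free resolution $L$. This is a bounded below complex of finite free modules with $\partial(L)\subseteq\m L$. One has $\Ext^i_R(X,k)=\Hom_R(L_i,k)$, and its dimension is the Betti number $\beta_i(X)$. Thus $X$ is nonzero in $\Dsg(R)$ if and only if $\beta_i(X)\neq0$ for infinitely many $i$.

Composition makes $\Ext^*_R(X,k)$ a graded left module over $U=\Ext_R^*(k,k)$.
\end{chunk}

\begin{chunk}\label{gor}
Let $R$ be Gorenstein of finite Krull dimension. Then $\Dsg(R)$ is equivalent to the stable category of maximal Cohen--Macaulay modules \cite{Buch}. Hence its morphism modules are finitely generated over $R$, and their formation commutes with localization.

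For $X$ in $\Dsg(R)$, let $\ann X$ be the annihilator of the $R$-module $\End_{\Dsg(R)}(X)$, and set
\[
\Supp X=\{\p\in\Spec R: X_\p\neq0\text{ in }\Dsg(R_\p)\}.
\]
Then $\Supp X=V(\ann X)$, and this is a subset of the singular locus $\Sing R$.
\end{chunk}

\section{Eventual Annihilators}

In this section $(R,\m,k)$ is an arbitrary local ring and $U=\Ext_R^*(k,k)$.

\begin{definition}
For $X$ in $\Db(R)$, let $\ea(X)$ be the span of the homogeneous elements $u\in U$ such that $u\cdot\Ext_R^i(X,k)=0$ for all $i\gg0$. Since $U$ is nonnegatively graded, $\ea(X)$ is a two-sided graded ideal of $U$.
\end{definition}

The next statement is a form of the ghost lemma; compare \cite{Rou,BIKO}.

\begin{lemma}\label{ghost}
The ideal $\ea(X)$ depends only on the isomorphism class of $X$ in $\Dsg(R)$. If $X\in\langle G\rangle_n$ in $\Dsg(R)$, then $\ea(G)^n\subseteq\ea(X)$.
\end{lemma}

\begin{proof}
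Set
\[
H(X)=\prod_{i\in\mathbb Z}\Ext_R^i(X,k)\Big/\bigoplus_{i\in\mathbb Z}\Ext_R^i(X,k).
\]
This is a contravariant cohomological functor on $\Db(R)$ that vanishes on perfect complexes. It therefore defines a cohomological functor on $\Dsg(R)$. A homogeneous element $u\in U$ acts on $H$ as a natural transformation, and $u\in\ea(X)$ if and only if $uH(X)=0$. This proves the first assertion.

It is clear that $\ea(\shift X)=\ea(X)$ and $\ea(X\oplus Y)=\ea(X)\cap\ea(Y)$. An exact triangle $X'\to X\to X''\to$ in $\Dsg(R)$ gives an exact sequence
\[
H(X'')\to H(X)\to H(X').
\]
If $u\in\ea(X')$ and $v\in\ea(X'')$ are homogeneous, then $uH(X)$ lies in the image of $H(X'')$, so $vuH(X)=0$. Hence $\ea(X'')\ea(X')\subseteq\ea(X)$. The second assertion follows by induction on $n$.
\end{proof}

Let $\varepsilon\colon F\to k$ be the minimal free resolution, with $F_0=R$. For $m\geq0$, let $F_{\leq m}$ be the subcomplex consisting of the terms of degree at most $m$.

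\begin{proposition}\label{detect}
Let $X$ be an object of $\Db(R)$ that is not perfect. Then the ideal $\ea(X\otimes_RF_{\leq m})$ contains no nonzero homogeneous element of degree at most $m$.
\end{proposition}

\begin{proof}
The complex $F\otimes_RF$ is a bounded below complex of free modules, and $\varepsilon$ is a surjective quasi-isomorphism. So there is a chain map $\mu\colon F\otimes_RF\to F$ with $\varepsilon\mu=\varepsilon\otimes\varepsilon$. Its restriction to the subcomplex $F_0\otimes_RF=F$ lifts the identity of $k$, and hence is homotopic to the identity of $F$. As $F$ is minimal,
\begin{equation}\label{unit}
\mu(1\otimes f)\equiv f\pmod{\m F}\qquad\text{for all }f\in F.
\end{equation}

Let $u\in U^j=\Hom_R(F_j,k)$ be nonzero, with $j\leq m$. We view $u$ as a chain map $F\to\shift^jk$, and we fix $f\in F_j$ with $u(f)\neq0$.

Let $L$ be a minimal free resolution of $X$, and let $i$ be one of the infinitely many integers with $\Ext_R^i(X,k)\neq0$. Lift a nonzero class in this group to a chain map $w\colon L\to\shift^iF$. Its component $L_i\to F_0=R$ is nonzero modulo $\m$, so $w(l)=1$ for some $l\in L_i$. The composite
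\[
\varphi\colon L\otimes_RF_{\leq m}\longrightarrow\shift^iF\otimes_RF=\shift^i(F\otimes_RF)\xrightarrow{\ \shift^i\mu\ }\shift^iF,
\]
where the first map is $w$ tensored with the inclusion, defines a class $[\varphi]$ in $\Ext_R^i(X\otimes_RF_{\leq m},k)$.

The product $u\cdot[\varphi]$ is represented by the cocycle $(\shift^iu)\varphi$. By \eqref{unit}, this cocycle takes the value $\pm u(f)\neq0$ on $l\otimes f$. The complex $L\otimes_RF_{\leq m}$ is minimal, so a nonzero cocycle on it with values in $k$ is not a coboundary. Thus $u\cdot[\varphi]\neq0$. This happens for infinitely many $i$, so $u\notin\ea(X\otimes_RF_{\leq m})$.
\end{proof}

\begin{remark}
The proposition is a truncated form of a classical fact about a Hopf algebra $U$: the tensor product of any module with $U$, under the diagonal action, is free. The proof above does not require the Hopf structure.
\end{remark}

\begin{theorem}\label{main}
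Let $X$ and $G$ be objects of $\Dsg(R)$, with $X\neq0$.
\begin{enumerate}[\quad\rm(1)]
\item If $X\otimes_RF_{\leq m}\in\langle G\rangle_n$, then $\ea(G)^n$ is zero in degrees at most $m$.
\item If $\thick(X)\subseteq\langle G\rangle_n$, then $\ea(G)^n=0$.
\item If $\thick(X)$ contains a nonzero strongly generated thick subcategory, then $\ea(X)$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{ghost} and Proposition \ref{detect}. Part (2) follows from (1) and \ref{levels}, by letting $m$ vary.

For (3), write the subcategory as $\langle G'\rangle_n$. Then $G'\neq0$, so $\ea(G')^n=0$ by (2). Also $G'\in\langle X\rangle_s$ for some $s$, so $\ea(X)^s\subseteq\ea(G')$ by Lemma \ref{ghost}. Hence $\ea(X)^{sn}=0$.
\end{proof}

Theorem \ref{thmC} is the case $X=G$ of part (2). The bound in part (1) is sharp.

\begin{example}
Let $R=k[x,y]/(x^2,y^2)$ and $G=R/(x)$. Then $U$ is generated by elements $\xi,\eta$ of degree one, dual to $x,y$, with the single relation $\xi\eta+\eta\xi=0$. Moreover, $\Ext_R^*(G,k)=U/U\eta$. Thus $\eta\in\ea(G)$ and $\eta^m\neq0$. It follows that $G\otimes_RF_{\leq m}$, which lies in $\langle G\rangle_{m+1}$, does not lie in $\langle G\rangle_m$ for any $m\geq1$.
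\end{example}

\section{Complete Intersections}

\subsection*{Building the residue field}

We pass from $R$ to DG modules over a polynomial ring by way of the Koszul complex, as in \cite{AI,LP}.

\begin{chunk}\label{bgg}
Let $(R,\m,k)$ be a complete intersection of embedding dimension $e$ and codimension $c$. Let $K$ be the Koszul complex on a minimal generating set of $\m$, regarded as a DG algebra. Write $\Df(K)$ for the derived category of DG $K$-modules with finitely generated homology. We use the following results.
\begin{enumerate}[\quad(a)]
\item The DG algebra $K$ is linked by quasi-isomorphisms, compatible with the augmentations to $k$, to an exterior algebra over $k$ on $c$ generators of degree one. Consequently $A=\Ext_K^*(k,k)$ is a polynomial ring over $k$ on $c$ generators of degree two. Furthermore, there is a contravariant exact equivalence from $\Df(K)$ to the category of perfect DG $A$-modules. It sends $k$ to $A$, and it sends $N$ to a DG module with cohomology $\Ext_K^*(N,k)$. See \cite[Sections 6 and 7]{ABIM} and \cite{AI}.
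\item If $M$ and $N$ are perfect DG $A$-modules, and the support of the cohomology of $M$ is contained in that of $N$, then $M\in\thick(N)$. See \cite[Section 3]{CI}.
\item The Hilbert series of $U$ is $(1+t)^e/(1-t^2)^c$. See \cite{Tate}.
\end{enumerate}
\end{chunk}

\begin{proposition}\label{residue}
Let $R$ be a local complete intersection, and let $G$ be in $\Db(R)$. If $\ea(G)$ is nilpotent, then $k\in\thick(G)$ in $\Dsg(R)$.
\end{proposition}

\begin{proof}
Restriction of scalars along $R\to K$ gives a map of graded algebras $\rho\colon A\to U$. For each $X$ in $\Db(R)$, adjunction gives an isomorphism
\begin{equation}\label{adj}
\Ext_K^*(K\otimes_RX,k)\cong\Ext_R^*(X,k).
\end{equation}
It is natural in the second argument. Hence it is $A$-linear when $A$ acts on the right-hand side through $\rho$.

Take $X=k$. By \ref{bgg}(a), $U$ is a finitely generated $A$-module. By \ref{bgg}(c), its Krull dimension is $c$. Since $A$ is a domain of dimension $c$, the module $U$ is faithful, so $\rho$ is injective.

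Now take $X=G$. If a homogeneous element $a\in A$ annihilates the modules in \eqref{adj}, then $\rho(a)\in\ea(G)$. So $\rho(a)$ is nilpotent, and therefore $a=0$. Thus $\Ext_K^*(K\otimes_RG,k)$ is a faithful finitely generated $A$-module, and it has the same support as $A$. By \ref{bgg}(a) and (b), $k$ is in $\thick(K\otimes_RG)$ in $\Df(K)$. Restricting scalars to $R$ gives
\[
k\in\thick(K\otimes_RG)\subseteq\thick(G)
\]
in $\Db(R)$, and hence also in $\Dsg(R)$.
\end{proof}

\subsection*{From the residue field to the whole category}

The next argument, which uses annihilators of Koszul objects, is in the spirit of \cite{DTdim,Mif}.

\begin{lemma}\label{fullsupport}
Let $(R,\m,k)$ be a Gorenstein local ring. Let $\T=\langle G\rangle_n$ be a thick subcategory of $\Dsg(R)$ that contains $k$. Then $\Supp G=\Sing R$.
\end{lemma}

\begin{proof}
Set $I=\ann G$. By induction on $n$, the ideal $I^n$ annihilates every object of $\langle G\rangle_n$. Fix $a\in I^n$ and an object $X$ of $\Dsg(R)$. We claim that $a\in\ann X$.

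We first make an observation. Let $x\in\m$, and suppose that $a$ annihilates $Y\otimes_R\Kos(x^j)$ for all $j\geq1$. Then $a$ annihilates $Y$. Indeed, $a$ kills the canonical map $Y\to Y\otimes_R\Kos(x^j)$, so $a\cdot\mathrm{id}_Y\in x^j\End_{\Dsg(R)}(Y)$ for all $j$. Krull's intersection theorem applies by \ref{gor}, and it gives $a\cdot\mathrm{id}_Y=0$.

Let $x_1,\dots,x_e$ generate $\m$. For all positive integers $j_1,\dots,j_e$, the complex $X\otimes_R\Kos(x_1^{j_1},\dots,x_e^{j_e})$ has homology of finite length. It therefore lies in $\thick(k)\subseteq\T$, and so it is annihilated by $a$. Applying the observation to $x_e,\dots,x_1$ in turn proves the claim.

If $\p\in\Sing R$, then $\p\in\Supp(R/\p)$. Hence $I^n\subseteq\ann(R/\p)\subseteq\p$, where the annihilator is taken in $\Dsg(R)$. Thus $\p\in V(I)=\Supp G$.
\end{proof}

\begin{lemma}\label{localize}
Let $R$ be Gorenstein of finite Krull dimension, let $\T=\langle G\rangle_n$ be a thick subcategory of $\Dsg(R)$, and let $\p\in\Spec R$. Every object of $\thick(G_\p)$ is a direct summand of $Y_\p$ for some $Y\in\T$. In particular, $\thick(G_\p)=\langle G_\p\rangle_n$.
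\end{lemma}

\begin{proof}
By \ref{gor}, every morphism $Y_\p\to Y'_\p$ is a unit multiple of the localization of a morphism $Y\to Y'$. So the objects isomorphic to some $Y_\p$, with $Y\in\T$, form a triangulated subcategory containing $G_\p$. The first assertion now follows from \ref{summands}. The second holds because localization maps $\langle G\rangle_n$ into $\langle G_\p\rangle_n$.
\end{proof}

\begin{theorem}\label{global}
Let $R$ be a ring of finite Krull dimension whose localizations at all prime ideals are complete intersections. Let $\T=\langle G\rangle_n$ be a thick subcategory of $\Dsg(R)$, and set $Z=\Supp G$. Then the following hold.
\begin{enumerate}[\quad\rm(1)]
\item If $\p\in Z$ and $\q\in\Sing R$ satisfy $\q\subseteq\p$, then $\q\in Z$.
\item $\T=\{X\in\Dsg(R):\Supp X\subseteq Z\}$.
\end{enumerate}
In particular, when $\Sing R$ is closed, $Z$ is a union of its connected components.
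\end{theorem}

\begin{proof}
Let $\p\in Z$. By Lemma \ref{localize}, $\langle G_\p\rangle_n$ is a nonzero thick subcategory of $\Dsg(R_\p)$. Theorem \ref{main}(2) shows that $\ea(G_\p)$ is nilpotent. Proposition \ref{residue} then yields
\begin{equation}\label{kp}
k(\p)\in\langle G_\p\rangle_n\qquad\text{for all }\p\in Z.
\end{equation}
Lemma \ref{fullsupport}, applied to $R_\p$, now proves (1).

Next we show that $R/\p\in\T$ for all $\p\in Z$. The set $Z$ is closed, so by noetherian induction we may assume that $R/\q\in\T$ for every prime $\q\supsetneq\p$. By \eqref{kp} and Lemma \ref{localize}, $k(\p)$ is a direct summand of $Y_\p$ for some $Y\in\T$. Clearing denominators, we find $s\in R\setminus\p$ such that multiplication by $s$ on $R/\p$ factors through $Y$ in $\Dsg(R)$. This map is therefore zero in $\Dsg(R)/\T$.

Its cone is $R/(\p+sR)$, which has a finite filtration with factors $R/\q$ for primes $\q\supsetneq\p$. So the cone is in $\T$, and the map is also invertible in $\Dsg(R)/\T$. Hence $R/\p$ is zero in this quotient, that is, $R/\p\in\T$.

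Finally, suppose $\Supp X\subseteq Z$, and let $y_1,\dots,y_r$ generate $\ann X$. Each $y_i$ acts as zero on $X$, so $X$ is a direct summand of $X\otimes_R\Kos(y_1,\dots,y_r)$ in $\Dsg(R)$. The homology of this complex is supported on $V(\ann X)\subseteq Z$. It is therefore built from the modules $R/\p$ with $\p\in Z$, and so $X\in\T$. The opposite inclusion in (2) is clear.

When $\Sing R$ is closed, it has finitely many irreducible components. By (1), each is contained in $Z$ or disjoint from $Z$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\T=\langle G\rangle_n$ is nonzero, then $\m\in\Supp G$. Theorem \ref{global}(1) gives $\Supp G=\Sing R$, and then part (2) gives $\T=\Dsg(R)$.
\end{proof}

\section{Arbitrary Local Rings}

In this section $(R,\m,k)$ is again any local ring.

\begin{chunk}\label{lie}
The algebra $U$ is the universal enveloping algebra of a graded Lie algebra $\pi^*(R)$. The dimension of $\pi^j(R)$ is the deviation $\varepsilon_j(R)$, and the Poincar\'e--Birkhoff--Witt theorem holds for $U$; see \cite[Section 10]{IFR}.

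The even part of $\pi^*(R)$ is an ordinary Lie algebra. Its enveloping algebra $\Uev$ is therefore a graded subalgebra of $U$ that is a domain, with Hilbert series
\[
\prod_{i\geq1}(1-t^{2i})^{-\varepsilon_{2i}(R)}.
\]

Halperin \cite{Hal} proved that if $R$ is not a complete intersection, the embedding dimension and all higher deviations $\varepsilon_j(R)$ are nonzero. In that case the product above has infinitely many nontrivial factors. Hence $\dim_k\Uev^j$ is not bounded above by any polynomial in $j$.
\end{chunk}

\begin{definition}
Homogeneous classes $w_1,\dots,w_r\in\Ext_R^*(X,k)$ \emph{detect} $\ea(X)$ if every homogeneous $u\in U$ with $uw_1=\dots=uw_r=0$ lies in $\ea(X)$. We call $X$ \emph{finitely detected} if such classes exist.
\end{definition}

A finite direct sum of finitely detected complexes is finitely detected. A complex $X$ is also finitely detected if $\Ext_R^*(X,k)$ is finitely generated as a right module over $\Ext_R^*(X,X)$, since this action commutes with that of $U$.

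\begin{theorem}\label{growth}
Let $X$ be in $\Db(R)$, and suppose that $\ea(X)$ is detected by classes $w_1,\dots,w_r$ of degrees $d_1,\dots,d_r$. If $\thick(X)$ contains a nonzero strongly generated thick subcategory of $\Dsg(R)$, then
\[
\dim_k\Uev^j\leq\sum_{l=1}^r\beta_{j+d_l}(X)\qquad\text{for all }j.
\]
If, in addition, the Betti numbers of $X$ are bounded by a polynomial, then $R$ is a complete intersection.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(3), the ideal $\ea(X)$ is nilpotent. Since $\Uev$ is a domain, $\ea(X)\cap\Uev=0$. Hence the $k$-linear map
\[
\Uev^j\longrightarrow\bigoplus_{l=1}^r\Ext_R^{j+d_l}(X,k),\qquad u\longmapsto(uw_1,\dots,uw_r),
\]
is injective. This is the inequality. The last assertion follows from \ref{lie}.
\end{proof}

\begin{chunk}\label{cidim}
A module $M$ has \emph{finite complete intersection dimension} \cite{AGP} if there are local homomorphisms $R\to R'\leftarrow Q$ such that:
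\begin{itemize}
\item $R\to R'$ is flat;
\item $Q\to R'$ is surjective, with kernel generated by a regular sequence $f_1,\dots,f_c$;
\item $\pd_Q(R'\otimes_RM)<\infty$.
\end{itemize}
In this situation, for every $R'$-module $N$, the graded module $\Ext^*_{R'}(R'\otimes_RM,N)$ is finitely generated over the ring of cohomology operators $R'[\chi_1,\dots,\chi_c]$. This is Gulliksen's theorem \cite{Gul}. The operators commute with composition products; see \cite{AS}.
\end{chunk}

\begin{lemma}\label{classes}
Let $X$ be a module of finite complete intersection dimension, or a complex that is periodic in $\Dsg(R)$. Then $X$ is finitely detected, and its Betti numbers are bounded by a polynomial.
\end{lemma}

\begin{proof}
Set $W=\Ext_R^*(X,k)$.

In the first case, use the notation of \ref{cidim}. By flatness,
\[
R'\otimes_RW\cong\Ext_{R'}^*(R'\otimes_RX,R'/\m R').
\]
This module is finitely generated over $R'[\chi_1,\dots,\chi_c]$. We may take the generators to be of the form $1\otimes w_1,\dots,1\otimes w_r$, with each $w_l$ homogeneous.

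An element $u\in U$ acts on $R'\otimes_RW$ by composition with its image in $\Ext_{R'}^*(R'/\m R',R'/\m R')$. This action is $R'[\chi_1,\dots,\chi_c]$-linear. So if $u$ kills each $w_l$, it kills $R'\otimes_RW$, and hence it kills $W$ by faithful flatness. Thus $w_1,\dots,w_r$ detect $\ea(X)$.

Let $k'$ be the residue field of $R'$. Then $k'\otimes_kW$ is finitely generated over $k'[\chi_1,\dots,\chi_c]$, which gives the polynomial bound.

In the second case, an isomorphism $X\cong\shift^pX$ in $\Dsg(R)$ is represented by morphisms $X\leftarrow Y\to\shift^pX$ in $\Db(R)$ with perfect cones. For some integer $s$, these induce isomorphisms $W^i\cong W^{i+p}$ for all $i\geq s$, which commute up to sign with the action of homogeneous elements of $U$. So the Betti numbers of $X$ are bounded, and a homogeneous basis of $W^s\oplus\dots\oplus W^{s+p-1}$ detects $\ea(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
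Write $\T=\langle G\rangle_n$. Then $G\in\thick(X)$, where $X$ is a finite direct sum of objects of the two kinds in Lemma \ref{classes}. Hence $X$ is finitely detected, and its Betti numbers are bounded by a polynomial. By Theorem \ref{growth}, $R$ is a complete intersection. Theorem \ref{thmA} now gives $\T=\Dsg(R)$.
\end{proof}

\begin{example}\label{newrings}
Let $B$ be any local ring that is not a complete intersection, and set $R=B[z]/(z^2)$. The module $R/(z)$ is periodic and is not perfect. Every object of its thick closure has bounded Betti numbers, so this thick closure does not contain $k$. Thus $R$ is neither a complete intersection nor dominant.

Every $R$-module of finite projective dimension over $B[[z]]$ has finite complete intersection dimension. By Theorem \ref{thmB}, the thick subcategory of $\Dsg(R)$ generated by these modules has no nonzero strongly generated thick subcategory.
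\end{example}

\section{Resolving Subcategories}

\begin{chunk}\label{dim}
A full subcategory $\X$ of $R$-modules is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions, and kernels of epimorphisms.

For a module $G$, let $[G]_1$ consist of the direct summands of finite direct sums of $R$ and the syzygies $\Omega^iG$ with $i\geq0$. Let $[G]_n$ be obtained by applying the same closure operation to the extensions formed from a module in $[G]_{n-1}$ and a module in $[G]_1$. Following \cite{DTdim}, $\X$ has \emph{finite dimension} if $\X=[G]_n$ for some $G$ and $n$. Note that $[G]_n$ is mapped into $\langle G\rangle_n$ in $\Dsg(R)$.
\end{chunk}

\begin{lemma}\label{restothick}
Let $\X$ be a resolving subcategory. Its thick closure in $\Dsg(R)$ consists of the direct summands of the objects $\shift^iX$, with $X\in\X$ and $i\in\mathbb Z$. If $\X=[G]_n$, then this thick closure is $\langle G\rangle_n$.
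\end{lemma}

\begin{proof}
By \ref{summands}, it suffices to show that the objects isomorphic to some $\shift^iX$ are closed under cones.

One has $X\cong\shift^j\Omega^jX$ in $\Dsg(R)$. Moreover, $\Hom_{\Dsg(R)}(X,Y)$ is the colimit over $j$ of the stable morphism groups from $\Omega^jX$ to $\Omega^jY$; see \cite[Section 3]{Bel}. So, up to isomorphism and shift, a morphism between two objects of the given form is induced by a homomorphism $X'\to Y'$ of modules in $\X$. After adding a free module to $X'$, we may assume that this homomorphism is surjective. Its kernel is in $\X$, and its cone is the shift of that kernel.

The last assertion follows from \ref{dim}.
\end{proof}

\begin{corollary}\label{resolving}
Let $R$ be a Cohen--Macaulay local ring, and let $\X$ be a resolving subcategory of finite dimension with $\add R\subsetneq\X\subseteq\CM(R)$. Assume one of the following.
\begin{enumerate}[\quad\rm(1)]
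\item $R$ is a complete intersection.
\item In $\Dsg(R)$, the subcategory $\X$ lies in the thick subcategory generated by the modules of finite complete intersection dimension and the periodic objects.
\end{enumerate}
Then $R$ is a complete intersection and $\X=\CM(R)$.
\end{corollary}

\begin{proof}
A nonfree maximal Cohen--Macaulay module has infinite projective dimension. So the thick closure of $\X$ in $\Dsg(R)$ is nonzero, and it is strongly generated by Lemma \ref{restothick}. By Theorem \ref{thmA} or Theorem \ref{thmB}, $R$ is a complete intersection and this thick closure is $\Dsg(R)$.

Let $M\in\CM(R)$. By Lemma \ref{restothick}, $M$ is a direct summand of $\shift^iX$ in $\Dsg(R)$, for some $X\in\X$ and $i\in\mathbb Z$. Over a complete intersection, every resolving subcategory contained in $\CM(R)$ is closed under cosyzygies \cite[Section 4]{DTrad}. So we may take $i=0$. By \ref{gor}, $M$ is then a direct summand of the direct sum of $X$ and a free module. Hence $M\in\X$.
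\end{proof}

By Theorem \ref{thmC} and \ref{lie}, if $G$ is a strong generator of a nonzero thick subcategory, then $\ea(G)\cap\Uev=0$. Over a complete intersection, the nilpotence of $\ea(G)$ alone forces $G$ to build $k$, by Proposition \ref{residue}. In general we do not know the answer to the following.

\begin{quest}\label{remaining}
Let $R$ be a local ring that is not a complete intersection. Suppose that $\thick(G)$ is nonzero and strongly generated in $\Dsg(R)$, so that $\ea(G)$ is nilpotent. Must $\thick(G)$ contain $k$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{IFR}
L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{ABIM}
L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. 223 (2010), 1731--1781.

\bibitem{AGP}
L.~L. Avramov, V.~N. Gasharov, and I.~V. Peeva, \emph{Complete intersection dimension}, Publ. Math. IH\'ES 86 (1997), 67--114.

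\bibitem{AI}
L.~L. Avramov and S.~B. Iyengar, \emph{Cohomology over complete intersections via exterior algebras}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, 2010, 52--75.

\bibitem{AS}
L.~L. Avramov and L.-C. Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra 204 (1998), 684--710.

\bibitem{Bel}
A.~Beligiannis, \emph{The homological theory of contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra 28 (2000), 4547--4596.

\bibitem{BIKO}
P.~A. Bergh, S.~B. Iyengar, H.~Krause, and S.~Oppermann, \emph{Dimensions of triangulated categories via Koszul objects}, Math. Z. 265 (2010), 849--864.

\bibitem{Buch}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CI}
J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. 367 (2015), 2703--2717.

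\bibitem{DTrad}
H.~Dao and R.~Takahashi, \emph{The radius of a subcategory of modules}, Algebra Number Theory 8 (2014), 141--172.

\bibitem{DTdim}
H.~Dao and R.~Takahashi, \emph{The dimension of a subcategory of modules}, Forum Math. Sigma 3 (2015), e19.

\bibitem{EL}
A.~Elagin and V.~A. Lunts, \emph{Regular subcategories in bounded derived categories of affine schemes}, Sb. Math. 209 (2018), 1756--1782.

\bibitem{Gul}
T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974), 167--183.

\bibitem{Hal}
S.~Halperin, \emph{The non-vanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987), 646--653.

\bibitem{LP}
J.~Liu and J.~Pollitz, \emph{Duality and symmetry of complexity over complete intersections via exterior homology}, Proc. Amer. Math. Soc. 149 (2021), 619--631.

\bibitem{Mif}
Y.~Mifune, \emph{Strong generation of subcategories in module and singularity categories over local rings}, preprint, 2026, arXiv:2612.27638.

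\bibitem{Rou}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem{SS}
J.~Steen and G.~Stevenson, \emph{Strong generators in tensor triangulated categories}, Bull. Lond. Math. Soc. 47 (2015), 607--616.

\bibitem{Tak}
R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), 7259--7318.

\bibitem{Tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\end{thebibliography}

\end{document}
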